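\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title[Hochschild cohomology]
{Hochschild cohomology of quantum symmetric algebras extended by arbitrary finite groups}
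\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hochschild cohomology of the skew group algebra
$S_{\bq}(V)\rtimes G$ as a Gerstenhaber algebra, for every quantum symmetric
algebra and every finite group of graded automorphisms whose order is
invertible in the field. The action need not be diagonal. The cohomology is
assembled from polyvector fields on the fixed spaces of explicit linear maps.
The cup product is given by the exterior product, and the bracket by the
Schouten bracket, with the divergence as Batalin--Vilkovisky operator. The ring
$\HH^\bullet(S_{\bq}(V),S_{\bq}(V)\rtimes G)$ is found with no hypothesis on
the group or the field.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act linearly on a vector space $V$ in characteristic
$0$. The Hochschild cohomology of $S(V)\rtimes G$, which controls deformations
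such as symplectic reflection algebras, is completely understood. Farinati
\cite{F} and Ginzburg and Kaledin \cite{GK} expressed it through polyvector
fields on the fixed spaces $V^g$. The cup product was found by Anno \cite{A}
and by Shepler and Witherspoon \cite{SW}. Negron and Witherspoon \cite{NeW}
showed that the Gerstenhaber bracket is a projected Schouten bracket.

Much less is known for a quantum symmetric algebra. Let $\kk$ be a field, let
$V$ have basis $x_1,\ldots,x_N$, let $q_{i,j}\in\kk^\times$ satisfy $q_{i,i}=1$
and $q_{i,j}q_{j,i}=1$, and put
$$
A=S_{\bq}(V)=\kk\langle x_1,\ldots,x_N\rangle/(x_ix_j-q_{i,j}x_jx_i).
$$
Building on Wambst \cite{W}, Naidu, Shroff, and Witherspoon \cite{NSW} computed
the ring $\HH^\bullet(A\rtimes G)$ in characteristic $0$ when $G$ acts
diagonally on the $x_i$. They left more general actions for later work. These
include the permutation actions on the $(-1)$-skew polynomial ring and the
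reflection groups of \cite{BB,KKZ}. For such actions, the work we know of
concerns the constant $2$-cocycles and the corresponding quantum Drinfeld Hecke
algebras \cite{LS,NW,SU}. Witherspoon and Zhou \cite{WZ} computed brackets for
diagonal actions and for constant cocycles. Briggs and Witherspoon \cite{BW}
described the Gerstenhaber algebra of a tensor product twisted by a
bicharacter, with applications to skew group algebras of abelian groups.

Here we treat all graded actions, in all degrees. The space $V$ splits into
blocks that every graded automorphism $g$ permutes. A \emph{sector} is a pair
$(g,\gamma)$, where $\gamma$ assigns an integer to each cycle of this
permutation. To a sector we attach a map $g_\gamma\in\GL(V)$, equal to $g$
times an explicit scalar on each block. For $w\in\GL(V)$ put
$$
\cH(w)=S\bigl(V/(1-w)V\bigr)\ot\Lambda_w ,
$$
where $\Lambda_w$ is the ideal of $\Wedge(V^*)$ generated by the top exterior
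power of $(V^w)^\perp$. This is the Hochschild cohomology of the
\emph{commutative} ring $S(V)$ with coefficients twisted by $w$. Our first
result is the following; a subscript $\gamma$ denotes a homogeneous component.

\medskip
\noindent{\bf Theorem \ref{additive}.} \textit{For any field and any graded
automorphism $g$ of $A$,
$$
\HH^\bullet(A,Ag)\cong\bigoplus_\gamma \cH(g_\gamma)_\gamma .
$$
If $G$ is finite and $|G|\neq0$ in $\kk$, then $\HH^\bullet(A\rtimes G)$ is the
sum, over the $G$-orbits of sectors, of the invariants in
$\cH(g_\gamma)_\gamma$ for an explicit action of the stabilizer.}
\medskip

For diagonal $g$ this is \cite[Theorem 4.1]{NSW}. As an application,
Example~\ref{symmetric} gives the Poincar\'e series of the whole Hochschild
cohomology for the symmetric groups acting on $(-1)$-skew polynomial rings.

Coefficients twisted in a way that depends on the degree already appear in
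\cite{BW}. The new difficulty is that $g$ moves the multidegrees, so that $Ag$
is not a twisted tensor product of graded bimodules and the decomposition used
in \cite{NSW,W} is not available. We rewrite the cochain complex with the help
of a quantum torus, and then remove the torus by applying a twisted trace,
which we call a \emph{frame}. A sector has many frames, and they give conjugate
maps $g_\gamma$. The main point about products is that frames can be chosen
compatibly whenever the product has a chance of being nonzero.

\medskip
\noindent{\bf Theorem \ref{cup}.} \textit{Over any field, each component of the
cup product from two sectors to a third either vanishes or, in suitable frames,
is a component of the exterior product $\cH(w)\ot\cH(w')\to\cH(ww')$.}
\medskip

\noindent{\bf Theorem \ref{bracket}.} \textit{If $G$ is finite and $|G|\neq0$
in $\kk$, the divergence on the spaces $\cH(g_\gamma)$ is a Batalin--Vilkovisky
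operator on $\HH^\bullet(A\rtimes G)$. In the frames of Theorem~\ref{cup}, the
Gerstenhaber bracket is the projected Schouten bracket.}
\medskip

For $\bq=1$ in characteristic $0$ this recovers \cite[Theorem 5.2.3]{NeW}. Our
proof is different. It starts from the theorem of Kowalzig and Kr\"ahmer
\cite{KK} that a Batalin--Vilkovisky operator exists, and identifies the
operator. If the characteristic divides $|G|$, we still obtain the ring
$\HH^\bullet(A,A\rtimes G)$, but for $\HH^\bullet(A\rtimes G)$ we give only an
additive reduction to group hypercohomology of commutative Koszul complexes.

\medskip
\noindent{\bf Organization.}
Section~\ref{prelim} collects facts on automorphisms, Koszul complexes, and
polyvector fields. Frames are introduced in Section~\ref{torus}.
Section~\ref{algebra} contains the additive structure and the cup product, and
Section~\ref{Lie} the bracket.

\section{Preliminaries}\label{prelim}

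Until Section~\ref{Lie}, the field $\kk$ is arbitrary, and $G$ is any group
acting on $A$ by graded automorphisms. We write $A\rtimes G=\bigoplus_gAg$,
with $ga=g(a)g$. The basis of $V^*$ dual to the $x_i$ is $\xi_1,\ldots,\xi_N$.

\subsection{Graded automorphisms}

Call a partition $\cB$ of $\{1,\ldots,N\}$ \emph{admissible} if $q_{i,j}$
depends only on the parts $B\ni i$ and $C\ni j$, and $G$ permutes the spaces
$V_B=\operatorname{span}\{x_i\mid i\in B\}$. We then write $q_{B,C}=q_{i,j}$,
call the parts \emph{blocks}, and define $\sigma_g$ by $gV_B=V_{\sigma_gB}$.
Applying $g$ to the relations of $A$ shows that
$q_{\sigma_gB,\sigma_gC}=q_{B,C}$. The next lemma is known; see
\cite{J,KKZ,SU}. We include a proof valid over every field.

\begin{lemma}\label{blocks}
The partition in which $i$ and $j$ lie in the same part exactly when
$q_{i,k}=q_{j,k}$ for all $k$ is admissible for every $G$.
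\end{lemma}

\begin{proof}
Every $v\in V_B$ satisfies $vV=Vv$. Conversely, suppose that
$v=\sum a_ix_i\neq0$ satisfies this condition. Fix $k$ and write $vx_k=uv$ with
$u\in V$. The degree in each variable is additive on products in $A$, so
$u=bx_k$ for a scalar $b$. Hence $q_{i,k}=b$ whenever $a_i\neq0$, and $v$ lies
in a single $V_B$. So graded automorphisms preserve $\bigcup_BV_B$, and they
permute the maximal subspaces of this union, which are the $V_B$.
\end{proof}

Fix an admissible partition $\cB$. If $G$ acts by monomial matrices, the
partition into singletons may be used. Let $\Gamma=\Z^{\cB}$, with basis
$\{[B]\}$, and write $[i]=[B]$ for $i\in B$. The group
$\Gh=\Hom(\Gamma,\kk^\times)$ is regarded as a subgroup of $\GL(V)$, with
$\tau$ acting on $V_B$ by $\tau([B])$.

Let $\sigma$ be a permutation of $\cB$. The fixed lattice $\Gamma^\sigma$ has
as a basis the vectors $1_O=\sum_{B\in O}[B]$, where $O$ runs over the cycles
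of $\sigma$ (including fixed points). The lattice $(1-\sigma)\Gamma$ consists
of the vectors with sum zero on every cycle. Both are direct summands of
$\Gamma$, so their characters extend to $\Gamma$. A coset
$\gamma\in\Gamma/(1-\sigma)\Gamma$ is determined by the integers
$\gamma_O=\sum_{B\in O}c_B$, where $c\in\gamma$.

\subsection{The Koszul complex}

Let $R\subset V\ot V$ be the space of relations of $A$, and put
$W_m=\bigcap_iV^{\ot i}\ot R\ot V^{\ot(m-2-i)}$. This space is dual to the
degree $m$ part of
$$
A^!=\kk\langle\xi_1,\ldots,\xi_N\rangle/
(\xi_i^2,\ \xi_i\xi_j+q_{i,j}^{-1}\xi_j\xi_i).
$$
Since $A$ is Koszul, the subcomplex $A\ot W_\bullet\ot A$ of the bar resolution
is a free bimodule resolution of $A$; see \cite{BG} and \cite[Section 2]{NSW}.
So for any bimodule $M$, restriction of Hochschild cochains to $W_m$ is a
surjective quasi-isomorphism onto $M\ot A^!$.

For $M=A\rtimes G$ this restriction is $G$-equivariant. Because
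$W_{m+n}\subset W_m\ot W_n$, it carries the cup product to the product of the
algebra $(A\rtimes G)\ot A^!$, taken without signs; this is
\cite[Theorem 3.1]{NSW}. The differential of a cochain $F$ of degree $m$ is
\begin{equation}\label{koszuld}
dF=\Xi F-(-1)^mF\,\Xi,\qquad \Xi=\sum_ix_i\ot\xi_i .
\end{equation}
If $G$ is finite and $|G|\neq0$ in $\kk$, restriction to $A$ identifies the
ring $\HH^\bullet(A\rtimes G)$ with $\HH^\bullet(A,A\rtimes G)^G$ \cite{S}.

\subsection{Polyvector fields}

Let $P=S(V)\ot\Wedge(V^*)$ be the graded commutative algebra of polyvector
fields. Its cohomological degree is the exterior degree. We also grade $P$ by
$\Gamma$, with $\deg x_i=[i]$ and $\deg\xi_i=-[i]$, so that $\eta\in\Gh$ acts
on $P_c$ by $\eta(c)$. For $w\in\GL(V)$, let $\partial_w$ be left
multiplication by $\sum_i(x_i-wx_i)\xi_i$. Recall $\Lambda_w$ and $\cH(w)$ from
the introduction. For $w,w'$ in a finite group in characteristic $0$, the
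following is contained in \cite{A,F,GK,SW}.

\begin{lemma}\label{commutative}
Let $w,w'\in\GL(V)$.
\begin{enumerate}
\item[(i)] The elements of $S(V)\ot\Lambda_w$ are cocycles, and passing to
their classes induces an isomorphism $\cH(w)\cong H^\bullet(P,\partial_w)$.
\item[(ii)] If $\Lambda_w\Lambda_{w'}\neq0$, then
$$
V^w+V^{w'}=V,\qquad (1-ww')V=(1-w)V+(1-w')V,\qquad
\Lambda_w\Lambda_{w'}\subset\Lambda_{ww'}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a basis $v_1,\ldots,v_N$ of $V$ in which $v_{r+1},\ldots,v_N$ span
$V^w$. Then $\partial_w$ is multiplication by $\sum_{j\le r}y_jv_j^*$, where
the $y_j=(1-w)v_j$ form a basis of $(1-w)V$. The complex is the Koszul complex
of the regular sequence $y_1,\ldots,y_r$, tensored with the exterior algebra on
$v_{r+1}^*,\ldots,v_N^*$. Since $\Lambda_w$ is generated by
$v_1^*\cdots v_r^*$, the claim follows.

(ii) The hypothesis says that $(V^w)^\perp\cap(V^{w'})^\perp=0$, which is the
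first equality. It gives $(1-w)V=(1-w)V^{w'}=(1-ww')V^{w'}$. Together with
$1-ww'=(1-w)+w(1-w')$, this yields the second equality. Finally
$V^w\cap V^{w'}\subset V^{ww'}$, so
$(V^{ww'})^\perp\subset(V^w)^\perp\oplus(V^{w'})^\perp$, and the inclusion
follows.
\end{proof}

By (ii), multiplication in $P$ induces a well defined \emph{exterior product}
\begin{equation}\label{exterior}
\cH(w)\ot\cH(w')\longrightarrow\cH(ww'),\qquad
(f\omega)\cdot(f'\omega')=ff'\omega\omega' .
\end{equation}
Also by (ii), $ff'\omega\omega'$ and $f\,w(f')\,\omega\omega'$ have the same
class in $\cH(ww')$.

The \emph{divergence} on $P$ is the $\GL(V)$-invariant operator
$\dv=\sum_i\partial_{x_i}\partial_{\xi_i}$, with $\partial_{\xi_i}$ acting from
the left. It generates the Schouten bracket: for $\varphi$ of cohomological
degree $m$,
\begin{equation}\label{schouten}
\{\varphi,\varphi'\}=(-1)^{m+1}\bigl(\dv(\varphi\varphi')-\dv(\varphi)\varphi'
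-(-1)^m\varphi\dv(\varphi')\bigr).
\end{equation}
For $I\subset\{1,\ldots,N\}$ put $E_I=\sum_{i\in I}x_i\xi_i$. Let $\deg_I$
multiply a monomial by its degree in the $x_i$ minus its degree in the $\xi_i$,
for $i\in I$. Direct differentiation gives
\begin{equation}\label{euler}
\dv\circ E_I+E_I\circ\dv=|I|+\deg_I .
\end{equation}

Suppose that $V=V^w\oplus(1-w)V$. We then identify $\cH(w)$ with the subspace
$S(V^w)\ot\Lambda_w$ of $P$. In a basis adapted to this decomposition, $\cH(w)$
is spanned by monomials. Let $p_w\colon P\to\cH(w)$ be the projection that
kills the other monomials. The product \eqref{exterior} is then
$p_{ww'}(\varphi\varphi')$ whenever all three maps have such decompositions.

\begin{lemma}\label{split}
Assume that $V=V^w\oplus(1-w)V$.
\begin{enumerate}
\item[(i)] The operator $\dv$ commutes with $p_w$, and so preserves $\cH(w)$.
\item[(ii)] Suppose that $w$ permutes the lines $\kk x_i$, and grade $\cH(w)$
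by the degrees $\deg_I$, where $I$ runs over the cycles. Each $E_I$ preserves
$\cH(w)$. Each nonzero homogeneous component, of degree $(\delta_I)$, is free
of rank one over the exterior algebra on those $E_I$ with $\delta_I>-|I|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use an adapted basis. The terms of $\dv$ belonging to $V^w$ commute with
$p_w$. Each remaining term vanishes on $\cH(w)$ and has image in $\ker p_w$.

(ii) Everything is a tensor product over the cycles, so assume that there is a
single cycle $I$. If $V^w=0$, then $\cH(w)=\Wedge^{|I|}(V^*)$ has degree
$-|I|$ and is killed by $E_I$. Otherwise $V^w$ is a line $\kk y$. Let $y^*$ be
the dual vector in an adapted basis, and let $\omega$ generate $\Lambda_w$.
Then $E_I$ acts on $\cH(w)$ as $yy^*$. The component of degree $-|I|$ is
spanned by $y^*\omega$. For $n\ge0$, the component of degree $n+1-|I|$ has
basis $y^n\omega$, $E_Iy^n\omega$.
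\end{proof}

\section{The cochain algebra and the quantum torus}\label{torus}

Let $T=\bigoplus_{a\in\Gamma}T_a$ be the quantum torus with invertible
generators $t_B$ of degree $[B]$ and relations $t_Bt_C=q_{B,C}t_Ct_B$. Each
$T_a$ is a line. The group $G$ acts on $T$ by $g(t_B)=t_{\sigma_gB}$. For
nonzero $e\in T_cg\subset T\rtimes G$ we write $\deg e=c$. For $a\in\Gamma$ put
$$
e^a=t^{-1}e\,t\qquad(0\neq t\in T_a).
$$
This does not depend on $t$, and it defines an action of $\Gamma$ on
$T\rtimes G$ by algebra automorphisms. We have
\begin{equation}\label{degrees}
\deg e^a=\deg e+(\sigma_g-1)a,\qquad
\deg(ee')=\deg e+\sigma_g\deg e' .
\end{equation}
The next lemma rests on the familiar description of $A$ as a cocycle twist of
$S(V)$ \cite{AST}. Using the torus in place of a cocycle keeps the description
$G$-equivariant.

\begin{lemma}\label{rewrite}
There is a $G$-equivariant isomorphism
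$$
(A\rtimes G)\ot A^!\;\cong\;K:=\bigoplus_{g\in G}\ \bigoplus_{c\in\Gamma}
P_c\ot T_cg,
$$
where $h(\varphi\ot e)=h(\varphi)\ot heh^{-1}$, under which the product and
differential become
\begin{align}
(f\omega\ot e)(f'\omega'\ot e')&=f\,g(f')\,\omega\omega'\ot e^{b}e',
\label{product}\\
d(\varphi\ot e)&=\sum_i\bigl(x_i\xi_i\varphi\ot e
-g(x_i)\xi_i\varphi\ot e^{[i]}\bigr).\label{differential}
\end{align}
Here $e\in Tg$, the elements $f,f'\in S(V)$ and $\omega,\omega'\in\Wedge(V^*)$
are homogeneous, and $b=-\deg\omega'\in\Gamma$.
\end{lemma}

\begin{proof}
Send $v\in V_B$ to $v\ot t_B$, and $\xi\in V_B^*$ to $\xi\ot t_B^{-1}$. This
respects the defining relations and gives $G$-equivariant algebra maps
$A\to S(V)\ot T$ and $A^!\to\Wedge(V^*)\ot T^{\mathrm{op}}$. Comparing monomial
bases, we see that they identify $A$ with $\bigoplus_aS(V)_a\ot T_a$ and $A^!$
with $\bigoplus_a\Wedge(V^*)_a\ot T_a$. Define the required isomorphism by
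$$
(f\ot s)g\ot(\omega\ot r)\longmapsto f\omega\ot rsg .
$$
It is bijective and equivariant. The product of the displayed element with
$(f'\ot s')h\ot(\omega'\ot r')$ is
$(f\,g(f')\ot s\,g(s'))gh\ot(\omega\omega'\ot r'r)$. With $e=rsg$ and
$e'=r's'h$ we have
$$
r'rs\,g(s')\,gh=(r'e\,r'^{-1})\,e'=e^be',
$$
which proves \eqref{product}. The element $\Xi$ goes to $\sum_ix_i\xi_i\ot1$,
so \eqref{differential} follows from \eqref{koszuld} and \eqref{product}.
\end{proof}

A \emph{sector} is a pair $(g,\gamma)$ with $g\in G$ and
$\gamma\in\Gamma/(1-\sigma_g)\Gamma$. Put
$$
T(g,\gamma)=\bigoplus_{c\in\gamma}T_cg,\qquad
P_\gamma=\bigoplus_{c\in\gamma}P_c,\qquad
K(g,\gamma)=\bigoplus_{c\in\gamma}P_c\ot T_cg .
$$
By \eqref{degrees} and \eqref{differential}, $K$ is the direct sum of the
subcomplexes $K(g,\gamma)$. Denote their cohomology by $\HH^\bullet(g,\gamma)$.
The group $G$ permutes the sectors, by
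$h(g,\gamma)=(hgh^{-1},\sigma_h\gamma)$. Let $Z(g,\gamma)$ be the stabilizer.

A \emph{frame} of $(g,\gamma)$ is a nonzero linear functional $\theta$ on
$T(g,\gamma)$ such that, for some $\tau\in\Gh$,
$$
\theta(e^a)=\tau(a)\theta(e)\qquad\text{for all $e$ and all }a\in\Gamma .
$$
Since $\Gamma$ permutes the lines $T_cg$, $c\in\gamma$, transitively, $\theta$
is nonzero on each of them. We put
$$
w_\theta=g\tau\in\GL(V),\qquad
\theta_*=1\ot\theta\colon K(g,\gamma)\xrightarrow{\ \sim\ }P_\gamma .
$$
For a cycle $O$ of $\sigma_g$, choose $B\in O$ and $c\in\gamma$, and set
\begin{equation}\label{psi}
\psi_O=\prod_{C\in O}q_{C,B}\ \cdot\
\prod_{B'\in\cB}\ \prod_{C\in O}q_{B',C}^{\,c_{B'}} .
\end{equation}
The first factor is a sign. It equals $1$ if $|O|$ is odd, and
$q_{\sigma_g^{|O|/2}B,\,B}$ if $|O|$ is even. Let $\psi$ be the character of
$\Gamma^{\sigma_g}$ with $\psi(1_O)=\psi_O$.

\begin{lemma}\label{frames}
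Let $(g,\gamma)$ be a sector and $\sigma=\sigma_g$.
\begin{enumerate}
\item[(i)] We have $e^a=\psi(a)e$ for all $e\in T(g,\gamma)$ and
$a\in\Gamma^\sigma$. In particular $\psi_O$ does not depend on the choices
made.
\item[(ii)] A character $\tau\in\Gh$ belongs to a frame if and only if it
extends $\psi$. The frame is then unique up to a scalar.
\item[(iii)] Any two frames are related by
$\theta_1(e)=\lambda\,\eta(\deg e)\,\theta(e)$, with $\lambda\in\kk^\times$ and
$\eta\in\Gh$. Then $\theta_{1*}=\lambda\eta\,\theta_*$ and
$w_{\theta_1}=\eta w_\theta\eta^{-1}$.
\item[(iv)] For $h\in G$, the functional $(h\theta)(e)=\theta(h^{-1}eh)$ is a
frame of $h(g,\gamma)$. It satisfies $w_{h\theta}=hw_\theta h^{-1}$ and
$(h\theta)_*h=h\,\theta_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $t=t_Bt_{\sigma B}\cdots t_{\sigma^{|O|-1}B}$. Moving the last factor
of $g(t)$ to the front gives $g(t)=\bigl(\prod_{C\in O}q_{C,B}\bigr)t$. For
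$s\in T_c$, the element $t^{-1}st$ is $s$ times the second factor in
\eqref{psi}. Thus $(sg)^{1_O}=\psi_O\,sg$. The scalar is the same on every line
of $T(g,\gamma)$, as the abelian group $\Gamma$ permutes these lines
transitively.

(ii) The stabilizer of each line is $\Gamma^\sigma$. So for a fixed nonzero
$e_0\in T_cg$, the rule $\theta(e_0^a)=\tau(a)$ is consistent exactly when
$\tau$ extends $\psi$.

(iii) The character $\tau_1/\tau$ is trivial on $\Gamma^\sigma$, so it equals
$\eta\circ(\sigma-1)$ for some $\eta\in\Gh$. By \eqref{degrees},
$e\mapsto\eta(\deg e)\theta(e)$ is a frame with character $\tau_1$, and (ii)
applies. On $V_B$ the map $\eta g\tau\eta^{-1}$ is
$\eta((\sigma-1)[B])\,g\tau=g\tau_1$.

(iv) This follows from $he^ah^{-1}=(heh^{-1})^{\sigma_ha}$.
\end{proof}

For example, we may take $\tau$ to be $\psi_O$ on one block of each cycle $O$
and $1$ on the other blocks. The resulting $w_\theta$ is the map $g_\gamma$ of
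the introduction.

\section{The Hochschild cohomology algebra of $S_{\bq}(V)\rtimes G$}
\label{algebra}

\subsection{Additive structure}

Let $(g,\gamma)$ be a sector. For a cycle $O$ of $\sigma_g$ and $B\in O$, put
$$
r_O=|O|,\qquad n_O=r_O\dim V_B,\qquad
k_O=\dim\{v\in V_B\mid\psi_O\,g^{r_O}v=v\}.
$$
Let $\theta$ be a frame. The map $w_\theta$ preserves each
$V_O=\bigoplus_{B\in O}V_B$, so $\cH(w_\theta)$ is graded by
$\Gamma/(1-\sigma_g)\Gamma$. For $h\in Z(g,\gamma)$, Lemma~\ref{frames}
provides $\lambda_h\in\kk^\times$ and $\eta_h\in\Gh$ with
$$
\theta(heh^{-1})=\lambda_h\,\eta_h(\sigma_h\deg e)\,\theta(e),
$$
and $\eta_hh\in\GL(V)$ commutes with $w_\theta$.

\begin{theorem}\label{additive}
Let $\kk$ be any field and $G$ any group of graded automorphisms of $A$.
\begin{enumerate}
\item[(i)] For each frame $\theta$ of $(g,\gamma)$, the map $\theta_*$ is an
isomorphism of complexes $K(g,\gamma)\to(P_\gamma,\partial_{w_\theta})$.
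It carries the action of $h\in Z(g,\gamma)$ to $\lambda_h\cdot\eta_hh$. Hence
$$
\HH^\bullet(A,Ag)=\bigoplus_\gamma\HH^\bullet(g,\gamma),\qquad
\HH^\bullet(g,\gamma)\cong\cH(w_\theta)_\gamma .
$$
\item[(ii)] With the convention that negative symmetric powers are zero,
$$
\sum_m\dim\HH^m(g,\gamma)\,z^m=\prod_O\ \sum_{j=0}^{k_O}\binom{k_O}{j}
\dim S^{\gamma_O+n_O-j}(\kk^{k_O})\;z^{n_O-j}.
$$
\item[(iii)] Suppose that $G$ is finite. Choose one sector in each $G$-orbit,
and a frame for it. Then
$$
\HH^\bullet(A\rtimes G)\cong\bigoplus_{(g,\gamma)}
\mathbb{H}^\bullet\bigl(Z(g,\gamma),(P_\gamma,\partial_{w_\theta})\bigr),
$$
where $\mathbb{H}$ is group hypercohomology. If $|G|\neq0$ in $\kk$, this is
$\bigoplus_{(g,\gamma)}\bigl(\cH(w_\theta)_\gamma\bigr)^{Z(g,\gamma)}$.
\end{enumerate}
\end{theorem}

Taking singletons as blocks, we get a simple rule for monomial actions.

\begin{corollary}\label{monomial}
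Suppose that $g$ permutes the lines $\kk x_i$, and let $\lambda_O$ be the
scalar by which $g^{r_O}$ acts on $V_O$. Then $\HH^\bullet(g,\gamma)\neq0$ if
and only if every cycle $O$ satisfies
$$
\gamma_O=-r_O,\qquad\text{or}\qquad
\gamma_O>-r_O\ \text{ and }\ \lambda_O\psi_O=1 .
$$
In that case its Poincar\'e polynomial is $z^{N-s}(1+z)^s$, where $s$ is the
number of cycles with $\gamma_O>-r_O$.
\end{corollary}

For diagonal $g$ the condition reads $\gamma_i=-1$ or
$\prod_sq_{i,s}^{\gamma_s}=\lambda_i$, as in \cite[Theorem 4.1]{NSW}.

\begin{example}\label{symmetric}
Let $\kk$ have characteristic $0$, let $q_{i,j}=-1$ for $i\neq j$, and let
$G=S_N$ permute the variables. For a sector put $m_O=\gamma_O+r_O$ and
$|\gamma|=\sum_O\gamma_O$. Formula \eqref{psi} gives
$\psi_O=(-1)^{1+m_O+r_O|\gamma|}$. So the sector has nonzero cohomology exactly
when each $m_O$ is zero, or is positive and congruent to $1+r_O|\gamma|$ modulo
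$2$. By Lemma~\ref{split}(ii), the cohomology is then free of rank one over the
exterior algebra on the $E_O$ with $m_O>0$. Its top class is represented by
$$
\Bigl(\prod_Ox_{i_O}^{m_O}\Bigr)g\ot\xi_1\cdots\xi_N\in Ag\ot A^!,
\qquad i_O\in O .
$$

The stabilizer is generated by the individual cycles $g_O$ of $g$ and by
exchanges of cycles with the same pair $(r,m)$. The $\xi_i$ commute in $A^!$.
Hence an exchange that swaps $i_O$ and $i_{O'}$ multiplies the top class by
$(-1)^m$. In degree $N$, coboundaries impose the relations
$x_ia\equiv(-1)^{N-1}a\,g(x_i)$. Applying them $m_O$ times shows that $g_O$
acts by $(-1)^{m_O|\gamma|}$. Thus, in a sector with invariants, a positive
$m_O$ is odd if $|\gamma|$ is even. If $|\gamma|$ is odd, a positive $m_O$ is
even and $r_O$ is odd.

A family of $k$ cycles with the same $(r,m)$, where $m>0$, contributes the
$S_k$-invariants of $\Wedge(\kk^k)\ot\mathrm{sgn}^m$. Here exterior degree
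measures the distance from the top class. There is one invariant in each of the
degrees $0,1$ if $m$ is even, and in each of the degrees $k-1,k$ if $m$ is odd.
Put
\begin{align*}
F_0&=\prod_{r\ge1}\frac1{1-y^r}\ \prod_{r\ge1}\ \prod_{m\ge1\text{ odd}}
\frac{1+y^rs^m}{1-y^rs^mz},\\
F_1&=\prod_{r\ge1}\frac1{1-y^r}\ \prod_{r\ge1\text{ odd}}\
\prod_{m\ge2\text{ even}}\frac{1+y^rs^mz}{1-y^rs^m}.
\end{align*}
Then the part of $\HH^m(A\rtimes S_N)$ of internal degree $d$ has dimension
equal to the coefficient of $y^Ns^{N+d}z^{N-m}$ in $F_0$ if $d$ is even, and in
$F_1$ if $d$ is odd. For $m=2$, $d=-2$, and $N\ge4$, the coefficient is $5$.
This is the space of constant $2$-cocycles; compare \cite[Section 6]{NW}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{additive}]
(i) Write $w=w_\theta=g\tau$. By \eqref{differential},
$$
\theta_*d(\varphi\ot e)
=\theta(e)\sum_i\bigl(x_i-\tau([i])g(x_i)\bigr)\xi_i\varphi
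=\partial_w\theta_*(\varphi\ot e).
$$
So $\theta_*$ is an isomorphism of complexes, and Lemma~\ref{commutative}(i)
gives the cohomology. The formula for the action of $h$ is the definition of
$\lambda_h$ and $\eta_h$.

(ii) On $V_B$, for $B\in O$, we have $w^{r_O}=\psi_Og^{r_O}$. Projection to
$V_B$ identifies $V_O^w$ with the fixed space of this map. So $1-w$ has kernel
and cokernel of dimension $k_O$ on $V_O$. The part of $\cH(w|_{V_O})$ in
cohomological degree $n_O-j$ is therefore a free module of rank
$\binom{k_O}{j}$ over a polynomial ring in $k_O$ variables. To have degree
$\gamma_O$, the polynomial degree must be $\gamma_O+n_O-j$. Now take the tensor
product over $O$.

(iii) Let $D=A\rtimes G$, and let $G$ act diagonally on $A^e$. Then $D^e$ is
free over $A^e\rtimes G$, and the $D^e$-module $D$ is induced from $A$. So
$\HH^\bullet(D)=\Ext^\bullet_{A^e\rtimes G}(A,D)$. Resolving $A$ by the tensor
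product of the Koszul resolution and the bar resolution of $G$ gives
$\HH^\bullet(D)=\mathbb{H}^\bullet(G,K)$. The complex $K$ is the direct sum of
the complexes induced from the chosen $K(g,\gamma)$. Apply Shapiro's lemma and
(i).
\end{proof}

\begin{remark}
In the modular case, the hypercohomology in (iii) cannot in general be replaced
by group cohomology with coefficients in $\cH(w_\theta)_\gamma$. Take
characteristic $2$, $N=2$, $\bq=1$, and $G$ generated by the transposition $g$.
The complex for $(g,-1)$ consists of two free $\kk G$-modules of rank one, so
its hypercohomology is finite dimensional. But $\cH(g)_{-1}$ is a sum of two
trivial modules, whose group cohomology is infinite dimensional.
\end{remark}

\subsection{Cup product}

Let $g,h\in G$, and write $\sigma=\sigma_g$ and $\pi=\sigma_h$. Call the pair
$(g,h)$ \emph{sparse} if every orbit $\Omega$ of $\langle\sigma,\pi\rangle$ on
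$\cB$ satisfies
$$
\cyc(\sigma|_\Omega)+\cyc(\pi|_\Omega)\ge|\Omega| ,
$$
where $\cyc$ is the number of cycles. This condition implies a genus zero
condition of the kind met in the cohomology rings of Hilbert schemes of points
\cite{LSo}. By \eqref{degrees} and \eqref{product}, a product of elements of
$K(g,\gamma)$ and $K(h,\gamma')$ has components only in those sectors
$(gh,\gamma'')$ for which $\gamma''$ meets $\gamma+\sigma\gamma'$.

\begin{theorem}\label{cup}
Let $\kk$ and $G$ be arbitrary, and let $(g,\gamma)$ and $(h,\gamma')$ be
sectors.
\begin{enumerate}
\item[(i)] If $(g,h)$ is not sparse, then
$\HH^\bullet(g,\gamma)\smile\HH^\bullet(h,\gamma')=0$.
\item[(ii)] Suppose that $(g,h)$ is sparse and that $\gamma''$ meets
$\gamma+\sigma\gamma'$. There are frames $\theta,\theta',\theta''$ of
$(g,\gamma)$, $(h,\gamma')$, $(gh,\gamma'')$ such that
$w_{\theta''}=w_\theta w_{\theta'}$ and
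$$
\theta''_*\bigl((u\smile v)_{\gamma''}\bigr)
=\bigl(\theta_*u\cdot\theta'_*v\bigr)_{\gamma''}
$$
for all $u\in\HH^\bullet(g,\gamma)$ and $v\in\HH^\bullet(h,\gamma')$. The
product on the right is the exterior product \eqref{exterior}.
\end{enumerate}
If $G$ is finite and $|G|\neq0$ in $\kk$, the ring $\HH^\bullet(A\rtimes G)$ is
the subring of $G$-invariants.
\end{theorem}

The frames are constructed in Lemma~\ref{compatible} below, and
Lemma~\ref{frames}(iii) converts the formula to any other choice of frames.

\begin{example}
Let $N=2$ and $q_{1,2}=-1\neq1$, and let $g$ interchange $x_1$ and $x_2$. The
sector $(g,-1)$ contains the class $u$ of $g\ot(\xi_1-\xi_2)$. In $A^!$ we have
$(\xi_1-\xi_2)^2=-2\xi_1\xi_2$, so $u\smile u$ is a nonzero element of
$\HH^2(A)$. For $\bq=1$, a product from the $g$- and $g^{-1}$-components
vanishes whenever $g$ acts nontrivially. Theorem~\ref{cup} explains the
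difference. For the target $\gamma''=(-1,-1)$ one may take $w_\theta=g$,
$w_{\theta'}=-g$, and $w_{\theta''}=-1$. Then $\theta_*u=\xi_1-\xi_2$ and
$\theta'_*u=\xi_1+\xi_2$, and the two fixed lines are transverse.
\end{example}

Two lemmas are needed for the proof.

\begin{lemma}\label{graph}
If $(g,h)$ is sparse, then
$(1-\sigma)\Gamma\cap(1-\pi)\Gamma=(1-\pi)\Gamma^{\sigma\pi}$.
\end{lemma}

\begin{proof}
Denote the left side by $L$. If $\sigma\pi z=z$, then
$(1-\pi)z=(\sigma-1)\pi z$ lies in $L$. For the converse we may assume that
$\cB$ is a single orbit $\Omega$. Form the connected bipartite graph whose
vertices are the cycles of $\sigma$ and the cycles of $\pi$, with one edge for
each block, joining the two cycles that contain it. Then $L$ is the lattice of
integer functions on the edges with sum zero at every vertex. Its rank is
$|\Omega|-\cyc(\sigma)-\cyc(\pi)+1$, which is at most $1$.

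Suppose that the rank is $1$. Then the sign of $\sigma\pi$ is
$(-1)^{\cyc(\sigma)+\cyc(\pi)}=(-1)^{|\Omega|}$, so $\sigma\pi$ is not a single
cycle. Let $F$ be one of its cycles. If $F$ were stable under $\pi$, it would
be stable under $\sigma$ and so equal to $\Omega$. Hence $(1-\pi)1_F$ is a
nonzero element of $L$. Its entries lie in $\{0,\pm1\}$, so it generates $L$.
\end{proof}

\begin{lemma}\label{compatible}
Under the hypotheses of Theorem~\ref{cup}(ii), there are frames
$\theta,\theta',\theta''$, with characters $\tau$, $\tau'$, and
$\tau''=(\tau\circ\pi)\tau'$, such that
\begin{equation}\label{multiplicative}
\theta''(ee')=\tau(\deg e')\,\theta(e)\,\theta'(e')
\end{equation}
for all homogeneous $e\in T(g,\gamma)$ and $e'\in T(h,\gamma')$ with
$ee'\in T(gh,\gamma'')$.
\end{lemma}

\begin{proof}
Fix one such pair $e_0,e_0'$ of nonzero elements. Let $\psi,\psi',\psi''$ be
the characters of $\Gamma^\sigma$, $\Gamma^\pi$, $\Gamma^{\sigma\pi}$ attached
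to the three sectors. Choose extensions $\tau$ of $\psi$ and $\tau_0'$ of
$\psi'$, and consider the character
$$
\chi(a)=\psi''(a)\,\tau(\pi a)^{-1}\tau_0'(a)^{-1}
$$
of $\Gamma^{\sigma\pi}$. If $a\in\Gamma^{\sigma\pi}\cap\Gamma^\pi$, then also
$a\in\Gamma^\sigma$, and $(e_0e_0')^a=e_0^a(e_0')^a$ shows that $\chi(a)=1$.
Hence $\chi=\eta\circ(1-\pi)$ for a character $\eta$ of
$(1-\pi)\Gamma^{\sigma\pi}$. By Lemma~\ref{graph} this lattice is an
intersection of two direct summands of $\Gamma$, and so is a direct summand.
Extend $\eta$ to $\Gamma$, and put $\tau'=\tau_0'\cdot(\eta\circ(1-\pi))$. Then
$\tau'$ extends $\psi'$, and $\tau''=(\tau\circ\pi)\tau'$ extends $\psi''$.

Take the frames with these characters for which
$$
\theta(e_0)=\theta'(e_0')=1,\qquad\theta''(e_0e_0')=\tau(\deg e_0').
$$
For $e=e_0^a$ and $e'=(e_0')^a$, both sides of \eqref{multiplicative} equal
$\tau(\deg e_0')\tau(\pi a)\tau'(a)$. It remains to see that every pair $e,e'$
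has this form, up to scalars.

The degrees of $e$, $e'$, and $ee'$ exceed those of $e_0$, $e_0'$, and
$e_0e_0'$ by vectors $(\sigma-1)a_1$, $(\pi-1)a_2$, and $(\sigma\pi-1)a_3$.
Since $\sigma\pi-1=(\sigma-1)+\sigma(\pi-1)$, formula \eqref{degrees} gives
$$
(\sigma-1)(a_1-a_3)+\sigma(\pi-1)(a_2-a_3)=0 .
$$
Thus $(\pi-1)(a_2-a_3)$ lies in $(1-\sigma)\Gamma$. By Lemma~\ref{graph} it
equals $(\pi-1)z$ for some $z\in\Gamma^{\sigma\pi}$. Then
$(\sigma-1)(a_1-a_3)=-\sigma(\pi-1)z=(\sigma-1)z$. So $a=a_3+z$ satisfies
$\deg e=\deg e_0^a$ and $\deg e'=\deg(e_0')^a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cup}]
Given frames $\theta,\theta'$, write $w=w_\theta$ and $w'=w_{\theta'}$. By
Lemma~\ref{commutative}(i), we may represent $u$ and $v$ by cocycles whose
images under $\theta_*$ and $\theta'_*$ lie in $S(V)\ot\Lambda_w$ and
$S(V)\ot\Lambda_{w'}$.

(i) Use any frames. Let $\Omega$ be an orbit that violates the inequality. All
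its blocks have the same dimension $d$, and $k_O\le d$ for each cycle
$O\subset\Omega$ of $\sigma$. So every monomial in the representative of $u$
has at least $d(|\Omega|-\cyc(\sigma|_\Omega))$ exterior factors from these
blocks. The same holds for $v$, with $\pi$ in place of $\sigma$. The total
exceeds $d|\Omega|$, so the product is zero by \eqref{product}.

(ii) Use the frames of Lemma~\ref{compatible}. Then
$ww'=gh\,(\tau\circ\pi)\tau'=w_{\theta''}$. Consider homogeneous terms
$f\omega\ot e$ and $f'\omega'\ot e'$ whose product lies in $K(gh,\gamma'')$.
With $b=-\deg\omega'$ we have $\deg e'+b=\deg f'$. By \eqref{product} and
\eqref{multiplicative}, the map $\theta''_*$ sends their product to
$$
\tau(\deg e')\tau(b)\,\theta(e)\theta'(e')\,f\,g(f')\,\omega\omega'
=\theta(e)\theta'(e')\,f\,w(f')\,\omega\omega' .
$$
The $\Gamma$-degree of $f\,w(f')\,\omega\omega'$ is that of $e^be'$. So the
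terms whose product lies in $K(gh,\gamma'')$ are exactly those for which this
element lies in $P_{\gamma''}$. Sum over all terms and pass to $\cH(ww')$. As
noted after \eqref{exterior}, we may then replace $w(f')$ by $f'$, which gives
the formula.
\end{proof}

\section{The Gerstenhaber bracket}\label{Lie}

From now on $G$ is finite and $|G|\neq0$ in $\kk$. As in \cite{KK}, we
normalize the Gerstenhaber bracket so that $[u,-]$ is a graded derivation of
the cup product. In degrees $m,n$ it differs from Gerstenhaber's original
bracket by the sign $(-1)^{(m-1)(n-1)}$.

Every subgroup of $\Gh G\subset\GL(V)$ acts semisimply on $V$. Indeed, it has a
normal subgroup of diagonal matrices whose index divides $|G|$, and we may
average over the quotient. In particular $V=V^w\oplus(1-w)V$ for every
$w=w_\theta$. So Lemma~\ref{split}(i) allows us to define
$$
\Delta=\theta_*^{-1}\circ\dv\circ\,\theta_*
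\quad\text{on }\HH^\bullet(g,\gamma).
$$
Since $\dv$ is $\GL(V)$-invariant, Lemma~\ref{frames}(iii) and (iv) show that
$\Delta$ is independent of the frame and commutes with $G$. Clearly
$\Delta^2=0$.

\begin{theorem}\label{bracket}
For $u\in\HH^m(A\rtimes G)$ and $v\in\HH^n(A\rtimes G)$,
\begin{equation}\label{BV}
[u,v]=(-1)^{m+1}\bigl(\Delta(u\smile v)-\Delta(u)\smile v
-(-1)^mu\smile\Delta(v)\bigr).
\end{equation}
Write $u=\sum u_{g,\gamma}$ and $v=\sum v_{h,\gamma'}$. Then $[u,v]$ is a sum
of contributions from the pairs $(u_{g,\gamma},v_{h,\gamma'})$ with $(g,h)$
sparse. In the frames of Theorem~\ref{cup}(ii), the contribution of such a pair
to the sector $(gh,\gamma'')$ is
$$
\bigl(p_{w_\theta w_{\theta'}}
\{\theta_*u_{g,\gamma},\,\theta'_*v_{h,\gamma'}\}\bigr)_{\gamma''}.
$$
\end{theorem}

The \emph{codimension} of a sector is
$\codim V^{w_\theta}=\sum_O(n_O-k_O)$.

\begin{corollary}\label{codim}
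Codimension is a grading of $\HH^\bullet(A\rtimes G)$ that is additive for both
the cup product and the bracket. In particular, if $u\in\HH^m$ has codimension
$m$ and $v\in\HH^n$ has codimension $n$, then $[u,v]=0$.
\end{corollary}

\begin{proof}
Suppose that $\Lambda_w\Lambda_{w'}\neq0$, with $w,w'\in\Gh G$. By
Lemma~\ref{commutative}(ii), $\dim V^{ww'}$ is the dimension of the space of
coinvariants of $\langle w,w'\rangle$. By semisimplicity this is
$\dim(V^w\cap V^{w'})$. As $V^w+V^{w'}=V$, codimensions add. Now use
Theorem~\ref{cup} and \eqref{BV}. The last claim holds because a sector has no
cohomology in degrees below its codimension.
\end{proof}

We prepare for the proof of Theorem~\ref{bracket} by recalling a general
result. For a diagonalizable automorphism $\mu$ of an algebra $D$, let $D\mu$
be the bimodule of symbols $d\mu$, with $\mu d=\mu(d)\mu$. The twisted Connes
operator $\mathsf{B}$ acts on $\HH_\bullet(D,D\mu)$. On chains it is a signed
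sum of cyclic rotations of the tensor factors, with $\mu$ applied to some of
them and a $1$ inserted. So it commutes with algebra maps that commute with
$\mu$, and it preserves any grading by an abelian group that $\mu$ preserves.

\begin{theorem}[{\cite[Theorem 1.7 and its proof]{KK}; see also
\cite[Sections 1.4 and 2]{LZZ}}]\label{KK}
Let $D$ have a finite resolution by finitely generated projective bimodules,
and let $\mu$ be a diagonalizable automorphism of $D$. Let
$z\in\HH_N(D,D\mu)$ be such that
$$
z\cap-\colon\HH^m(D,M)\longrightarrow\HH_{N-m}(D,D\mu\ot_DM)
$$
is bijective for all $m$ and all bimodules $M$. Then the operator $\Delta_D$ on
$\HH^\bullet(D)$ defined by $z\cap\Delta_Du=\pm\mathsf{B}(z\cap u)$ satisfies
\eqref{BV}, for suitable signs that depend only on $N$ and the degree of $u$.
\end{theorem}

We apply this to $D=A\rtimes G$. This algebra is known to be twisted
Calabi--Yau \cite{RRZ}, but we need a class $z$ that is compatible with
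subgroups. Let $\varpi$ span the line $W_N$, and define a character $\kappa$ of
$G$ by $h(\varpi)=\kappa(h)\varpi$. Put
$$
\nu(x_i)=\Bigl(\prod_jq_{i,j}\Bigr)x_i,\qquad\mu(ag)=\kappa(g)\,\nu(a)\,g .
$$
The automorphism $\nu$ of $A$ is scalar on blocks and commutes with $G$. So
$\mu$ is a diagonalizable automorphism of $D$. Let
$\rho=|G|^{-1}\sum_{h\in G}h$, acting on $\HH^\bullet(A,D)$.

\begin{lemma}\label{duality}
The chain $\mu\ot\varpi$ is a cycle, and its class $z_G\in\HH_N(D,D\mu)$
satisfies the hypothesis of Theorem~\ref{KK}. Write $\Delta_G$ for the
resulting operator. For a subgroup $G'$ and
$y\in\HH^\bullet(A\rtimes G')\subset\HH^\bullet(A,D)$,
\begin{equation}\label{transfer}
\Delta_G(\rho y)=\rho(\Delta_{G'}y).
\end{equation}
\end{lemma}

\begin{proof}
Inducing the Koszul resolution from $A^e\rtimes G$ to $D^e$ gives a finite
resolution of $D$ by finitely generated projective bimodules.

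Write $\varpi=\sum_ix_i\ot\varpi_i=\sum_i\varpi_i'\ot x_i$. The relations of
$A^!$ give $\varpi_i'=(-1)^{N-1}(\prod_jq_{i,j})\varpi_i$. The inner face maps
vanish on $W_N$, so the boundary of $\mu\ot\varpi$ is
$$
\sum_i\bigl(\mu x_i\ot\varpi_i+(-1)^Nx_i\mu\ot\varpi_i'\bigr)=0 .
$$
Since $h\mu h^{-1}=\kappa(h)^{-1}\mu$, the class $z\in\HH_N(A,D\mu)$ of this
cycle is $G$-invariant.

Let $M$ be a $D$-bimodule and $M'=D\mu\ot_DM$. On Koszul complexes, cap product
with $z$ is, up to sign, the map $M\ot A^!_m\to M'\ot W_{N-m}$ given by
contraction with $\varpi$. It is bijective because the pairing
$A^!_m\times A^!_{N-m}\to A^!_N$ is perfect. Thus $z\cap-$ is a $G$-equivariant
isomorphism $\HH^m(A,M)\to\HH_{N-m}(A,M')$. As $|G|$ is invertible,
$\HH^\bullet(D,M)=\HH^\bullet(A,M)^G$, and the map
$j\colon\HH_\bullet(A,M')\to\HH_\bullet(D,M')$ induced by inclusion is the
projection onto the coinvariants. We have $z_G\cap u=j(z\cap u)$ for invariant
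$u$, so $z_G\cap-$ is bijective.

Let $\iota\colon A\rtimes G'\to D$ be the inclusion. It commutes with $\mu$,
and
$$
\iota_*(z_{G'}\cap y)=j(z\cap y)=j(z\cap\rho y)=z_G\cap\rho y .
$$
Since $\iota_*$ commutes with $\mathsf{B}$, equation \eqref{transfer} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bracket}]
To prove \eqref{BV} it suffices to show that $\Delta_G=\Delta$. All
constructions commute with field extension, so let $\kk$ be algebraically
closed. An invariant class $u$ equals $\sum_g\rho(u_g)$, where its component
$u_g\in\HH^\bullet(A,Ag)$ is fixed by $g$. By \eqref{transfer} and the
equivariance of $\Delta$, we may therefore assume that $G=\langle g\rangle$ and
consider only the invariant classes in $\HH^\bullet(A,Ag)$.

For each cycle $O$ of $\sigma_g$, diagonalize $g^{r_O}$ on one block of $O$,
and transport the eigenbasis to the other blocks by powers of $g$. A change of
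basis inside the blocks affects neither the relations of $A$ nor the complex
$K$. So we may assume that $g$ permutes the lines $\kk x_i$. Each $w_\theta$
then permutes these lines in the same way. For each cycle $I$ of this
permutation, $D=A\rtimes G$ is graded by $\deg_I$, and it is also graded by the
abelian group $G$. These gradings are preserved by $\mu$, and $z_G$ is
homogeneous. So $\Delta_G$ preserves them, as does $\Delta$.

The derivation $\deg_I$ of $D$ defines a class in $\HH^1(D)$, which corresponds
to $E_I\ot1\in K$. We denote it by $E_I$. By \eqref{product}, cup product with
it is multiplication by $E_I$ in every frame. By the definition of the bracket,
$[E_I,y]=\deg_I(y)$ for every class $y$.

We claim that $\Delta_G(E_I)=|I|$. By \eqref{transfer} for the trivial
subgroup, it is enough to show that $\Delta_{\{1\}}(E_{\{i\}})=1$ in
$\HH^\bullet(A)$. This element is a scalar, for reasons of degree. The class
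$v$ of $\xi_1\cdots\xi_N$ is nonzero, and $E_{\{i\}}\smile v=0$. Also
$\Delta_{\{1\}}v=0$, since no cochain of degree $N-1$ has the multidegree of
$v$. Identity \eqref{BV} for $\Delta_{\{1\}}$ now gives
$$
-v=[E_{\{i\}},v]=-\Delta_{\{1\}}(E_{\{i\}})\,v,
$$
which proves the claim. Consequently \eqref{BV} for $\Delta_G$, with $u=E_I$,
reads
$$
\Delta_G\circ E_I+E_I\circ\Delta_G=|I|+\deg_I .
$$
By \eqref{euler}, $\Delta$ satisfies the same identity. So $\Delta_G-\Delta$
anticommutes with every $E_I$.

Let $Y$ be a nonzero component of $\HH^\bullet(A,Ag)$ for the degrees $\deg_I$.
It lies in a single sector. By Lemma~\ref{split}(ii), it is generated under the
$E_I$ by a class $y_0$ that spans its part of lowest cohomological degree. As
$g$ commutes with the $E_I$, it acts on $Y$ by a scalar, and we need only
consider $Y$ on which it acts trivially. Both $\Delta_G$ and $\Delta$ preserve
$Y$ and lower the cohomological degree, so both kill $y_0$. Hence they agree on
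$Y$. This proves \eqref{BV}.

Finally, expand the right side of \eqref{BV} over pairs of sectors. Since
$\Delta$ preserves sectors, Theorem~\ref{cup}(i) shows that pairs which are not
sparse contribute nothing. For a sparse pair, the same three frames compute all
three cup products, by Theorem~\ref{cup}(ii). The divergence commutes with
$p_{w_\theta w_{\theta'}}$ and preserves the $\Gamma$-grading. Comparison with
\eqref{schouten} gives the stated formula.
\end{proof}

\end{document}
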